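\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\head}[1]{\bigskip\noindent{\em #1}\ }
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\dM}{\mathbb{M}}
\newcommand{\dH}{\mathbb{H}}
\newcommand{\dK}{\mathbb{K}}
\newcommand{\dS}{\mathbb{S}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\sZ}{\mathcal{Z}}
\newcommand{\AM}{\sA^{\dM}}
\newcommand{\ba}{\mathbf{a}}
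\newcommand{\bb}{\mathbf{b}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\gn}{\mathfrak{n}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\gq}{\mathfrak{q}}
\newcommand{\Hs}{\mathsf{H}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ann}{Ann}

\title{Solitons and Measure Rigidity in\\ Endomorphic Cellular Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Phi$ be a cellular automaton, in any dimension, which is an endomorphism of the full shift over a finite abelian group. We prove that $\Phi$ has no soliton if and only if every $\Phi$-invariant measure which is mixing of all orders for the shift is the Haar measure of a coset of a subgroup shift. The coefficients of $\Phi$ need not commute or be invertible, and there is no entropy hypothesis. When the coefficients lie in a commutative ring, of any characteristic, mixing along one explicit finite shape is enough. This extends a theorem of Pivato for commuting invertible coefficients in prime characteristic.
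\end{abstract}

Fix a finite abelian group $(\sA,+)$ and a lattice $\dM:=\Z^D\times\N^E$ of dimension $d:=D+E\geq1$. The configurations $\ba=[a_m]_{m\in\dM}$ form a compact abelian group $\AM$, on which $\dM$ acts by the shifts $\sigma^v(\ba)_m:=a_{m+v}$. A finite set $\dH\subset\dM$ (the \emph{neighbourhood}) and endomorphisms $\varphi_h$ of $\sA$ (the \emph{coefficients}) determine an \emph{endomorphic cellular automaton} (ECA)
\begin{equation}\label{eca}
\Phi(\ba)_m:=\sum_{h\in\dH}\varphi_h(a_{m+h}),\qquad m\in\dM .
\end{equation}

Pivato \cite{P07} showed that the multiply mixing invariant measures of $\Phi$ are algebraic, provided that $|\dH|\geq2$ and the coefficients are units of a commutative ring of prime characteristic. We determine exactly which ECA have this rigidity property: they are the ones without solitons.

\head{Terminology and notation.}
All measures are Borel probability measures. A measure $\mu$ on $\AM$ is \emph{invariant} if it is preserved by $\Phi$ and by all shifts. For finite $\dK\subset\dM$, a shift-invariant $\mu$ is \emph{$\dK$-mixing} if
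\[
\lim_{n\to\infty}\mu\Big[\bigcap_{k\in\dK}\sigma^{-nk}(B_k)\Big]=\prod_{k\in\dK}\mu[B_k]
\]
for all cylinder sets $B_k$. This property passes to subsets and translates of $\dK$. We call $\mu$ \emph{shape-mixing} if it is $\dK$-mixing for every finite $\dK$. Mixing of all orders implies shape-mixing. These are conditions on the shift action alone.

\head{Solitons.}
Formula (\ref{eca}) also defines a map of $\sA^{\Z^d}$. A \emph{soliton} of $\Phi$ is a nonzero, finitely supported $\bb\in\sA^{\Z^d}$ such that $\Phi^t(\bb)=\sigma^v(\bb)$ for some $t\geq1$ and $v\in\Z^d$; see \cite{HST}. Lemma \ref{charpoly} below detects solitons by factoring finitely many polynomials.

\begin{example}\label{commutative}
Let $\sR$ be a finite commutative ring, let $\sA$ be an $\sR$-module, and suppose all $\varphi_h\in\sR$. We then call $\Phi$ \emph{$\sR$-linear}. Consider the condition
\begin{equation}\label{star}
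\#\{h\in\dH\,;\ \varphi_h\notin\gm\}\neq1\qquad\text{for every maximal ideal $\gm$ of $\sR$.}
\end{equation}
If $\sA$ is a faithful module, (\ref{star}) says exactly that $\Phi$ has no soliton. Indeed, if it fails at $\gm$, then a nonzero element of $\sA$ killed by $\gm$, placed at a single site, is a soliton. Conversely, any soliton has a nonzero $\sR$-multiple killed by some $\gm$. The finitely supported configurations killed by $\gm$ form a free module over $(\sR/\gm)[\Z^d]$. So a power of $\sum_h\varphi_h\sigma^h$ is a monomial modulo $\gm$, and (\ref{star}) fails.

We attach two objects to an $\sR$-linear $\Phi$. Write $\sR=\prod_p\sR_p$, where $\sR_p$ has characteristic $p^{s_p}>1$, and put
\[
\dH^*:=\dH+\cdots+\dH\qquad\big(\max\nolimits_p p^{s_p-1}\text{ summands}\big).
\]
Thus $\dH^*=\dH$ if the characteristic of $\sR$ is squarefree. Next, the subring of $\sR_p$ generated by the images of $\{\varphi_h^{p^k}\}_{h\in\dH}$ decreases with $k$, so it is eventually equal to some $\sR_{\Phi,p}$. Put $\sR_\Phi:=\prod_p\sR_{\Phi,p}$. In prime characteristic this is the ring $\sR_\Phi$ of \cite{P07}.\hfill$\diamondsuit$
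\end{example}

\head{Coset shifts and measure rigidity.}
A \emph{subgroup shift} is a closed shift-invariant subgroup $\bS\subseteq\AM$, and a \emph{coset shift} is a shift-invariant coset of one. The \emph{Haar measure} of a coset is the corresponding translate of the Haar measure of $\bS$. Rigidity theorems give conditions under which an invariant measure must be of this kind. Some condition is needed, as Einsiedler's examples show \cite{E04}.

One group of results assumes positive entropy. For one-dimensional bipermutative automata see Host, Maass and Mart\'inez \cite{HMM}, Pivato \cite{P05}, Sablik \cite{Sab}, and more recently Tal \cite{Tal}. Einsiedler \cite{E05} and Einsiedler and Ward \cite{EWb} use half-space entropies to treat algebraic actions on zero-dimensional groups, under ergodicity assumptions in certain critical directions. For a cellular automaton, these are directions in space-time.

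A second group assumes multiple mixing instead. It begins with Schmidt \cite{Sch}, for almost minimal actions. Pivato \cite[Theorem 3(c)]{P07} proved that if $\sR$ has prime characteristic, $|\dH|\geq2$, and every $\varphi_h$ is a unit, then every $\dH$-mixing invariant measure is the Haar measure of a coset of an $\sR_\Phi$-submodule shift. In squarefree characteristic he obtained only that the measure is a joining of such measures \cite[Proposition 13]{P07}.

Finally, Hellouin de Menibus, Salo and Theyssier \cite{HST} proved that an ECA randomizes all harmonically mixing measures if and only if it has no soliton. So such an ECA preserves no harmonically mixing measure other than the uniform one. (See \cite{KT} for related results on Gibbs measures.) Harmonic mixing requires the Fourier coefficients to be uniformly small on all characters involving many sites, and it does not follow from mixing of all orders.

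Our main result is the following.

\begin{thm}\label{main}
Let $\sA$ be any finite abelian group and let $\Phi$ be any ECA on $\AM$.
\begin{enumerate}
\item[\bf(a)] If $\Phi$ has no soliton, then every shape-mixing invariant measure is the Haar measure of a $\Phi$-invariant coset shift.
\item[\bf(b)] If $\Phi$ has a soliton, then some invariant measure is mixing of all orders and is not the Haar measure of any coset.
\item[\bf(c)] Suppose $\Phi$ is $\sR$-linear, for a finite commutative ring $\sR$ of any characteristic, and satisfies {\rm(\ref{star})}. Then every $\dH^*$-mixing invariant measure is the Haar measure of a $\Phi$-invariant coset shift of an $\sR_\Phi$-submodule shift.
\end{enumerate}
\end{thm}

Part (c) contains the classification in \cite[Theorem 3(c)]{P07}, with the same mixing hypothesis, and it shows that the joining in \cite[Proposition 13]{P07} is always the product. We do not know whether a single finite shape suffices in part (a).

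\begin{example}\label{examples}
(a) Let $\sA=\F_2^2$ and $\dM=\Z$, and let $\Phi(\ba,\bb):=(\sigma\ba+\bb,\ba)$. This is the automaton $F_2$ of \cite{HST}; its two coefficients do not commute. Its characteristic polynomial $z^2+uz+1$ is irreducible and has a triangular Newton polygon, so there is no soliton, by Lemma \ref{charpoly}. The dual module is $\F_2[u^{\pm1},z^{\pm1}]/(z^2+uz+1)$, whose nonzero ideals have finite index, so proper $\Phi$-invariant subgroup shifts are finite. Hence the only shape-mixing invariant measures are the uniform measure and the point mass at $\mathbf 0$.

(b) When $d=2$, ordinary mixing is not enough. Let $\sigma_1,\sigma_2$ be the generating shifts, and let $\bY:=\{\by\in\F_3^{\Z^2}\,;\ \sigma_2\by=\by+\sigma_1\by\}$. Its dual module is the domain $\F_3[u^{\pm1},(1+u)^{-1}]$, in which $u$ and $1+u$ are multiplicatively independent. So the Haar measure of $\bY$ is mixing, and it is preserved by the surjective endomorphism $1-\sigma_1$. Let $\mu$ be its image under sitewise squaring, and let $\Phi:=-(1+\sigma_1+\sigma_2)$, which has no soliton. In $\F_3$ we have $-(a^2+b^2+(a+b)^2)=(a-b)^2$, so $\Phi(\by^2)=(\by-\sigma_1\by)^2$ on $\bY$. Thus $\mu$ is invariant and mixing. Its one-site marginal is $(\frac13,\frac23,0)$, so it is not the Haar measure of a coset.\hfill$\diamondsuit$
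\end{example}

\begin{cor}
Let $\sA=\sR=\Z/m$, and suppose that, for each prime $p\mid m$, at least two coefficients of $\Phi$ are prime to $p$. Let $p_0$ be the least prime factor of $m$. If $\mu$ is invariant and $\dH^*$-mixing, and $h(\mu,\sigma)>\log(m/p_0)$, then $\mu$ is the uniform Bernoulli measure.
\end{cor}
\begin{proof}
A proper subgroup shift $\bS$ is killed by a character of some prime order $p\mid m$. Its reduction modulo $p$ then satisfies a nontrivial linear relation over $\F_p$, and so has zero entropy. Hence $\bS$ has entropy at most $\log(m/p)$. Now apply Theorem \ref{main}(c).
\end{proof}

Under this entropy bound, \cite[Corollary 14]{P07} requires $m$ to be squarefree and yields a joining of uniform measures. We also note that a recent preprint \cite{OAI} states that every invertible mixing transformation is mixing of all orders. Granting this, when $d=1$ one may replace `shape-mixing' by `mixing' in Theorem \ref{main}(a). Nothing in our proofs depends on that preprint.

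\medskip

The proof in \cite{P07} uses that $\Phi^{p^k}$ has a bounded number of terms, which can fail when the coefficients do not commute \cite{HST}. We use instead that the \emph{characteristic polynomial} of $\Phi$ still annihilates space-time diagrams after they are rescaled by $p^k$. In the limit $k\to\infty$, mixing produces a diagram in which each row is i.i.d. This limit has positive entropy even if $\mu$ has none, and we prove a rigidity theorem for it (Proposition \ref{rows}). A separate argument shows that different primes are independent (Proposition \ref{primes}). We begin with the easy direction.

\begin{proof}[Proof of Theorem \ref{main}{\rm(b)}]
Let $\bb$ be a soliton, with $\Phi^t\bb=\sigma^v\bb$. Let $\xi_{j,n}\in\{0,1\}$, for $0\leq j<t$ and $n\in\Z^d$, be independent with mean $\frac13$. Let $\mu$ be the law of the locally finite sum $\sum_{j,n}\xi_{j,n}\,\sigma^n\Phi^j\bb$, restricted to $\dM$. The shifts and $\Phi$ only permute the indices $(j,n)$, so $\mu$ is invariant. It is finitely dependent, hence mixing of all orders. Take a character which depends only on the origin and is nontrivial on some shift of $\bb$. Its integral is a finite product of numbers $\frac23+\frac13\zeta$ with $|\zeta|=1$, where not every $\zeta$ equals $1$. So its modulus lies strictly between $0$ and $1$, which is impossible for the Haar measure of a coset.
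\end{proof}

\head{The space-time module.}
From now on $\mu$ is an invariant measure. It has a unique shift-invariant extension to $\sA^{\Z^d}$, which is $\Phi$-invariant and has the same mixing properties. Restriction to $\dM$ carries the conclusions of Theorem \ref{main} back to $\mu$. So we assume $\dM=\Z^d$.

Let $\Gamma:=\Z^d\times\Z$, and identify $\Z^d$ with $\Z^d\times\{0\}$. Let $\Lambda:=\Z[\Gamma]=\Z[u^{\pm1},z^{\pm1}]$, where $u=(u_1,\ldots,u_d)$, and write $X^g:=u^vz^t$ for $g=(v,t)\in\Gamma$. If $P=\sum_g P_gX^g$, let $P^{[q]}:=\sum_g P_gX^{qg}$. Then
\begin{equation}\label{frob}
P^{[q]}\equiv P^q\pmod p\qquad\text{whenever $q$ is a power of the prime $p$.}
\end{equation}
The \emph{Newton polytope} of $P$ is the convex hull of $\supp P:=\{g\,;\ P_g\neq0\}$. Over a domain, Newton polytopes add when polynomials are multiplied.

Let $N$ be the character group of $\sA^{\Z^d}$, written additively. It is a finitely generated $\Z[u^{\pm1},z]$-module, where $u^v$ and $z$ act by composition with $\sigma^v$ and $\Phi$. The function $f(a):=|\widehat\mu(a)|^2$ on $N$ is positive definite and is invariant under $u^v$ and $z$. The set $N_1:=\{a\,;\ f(a)=1\}$ consists of the characters which are $\mu$-a.s.\ constant. So $N_1$ is a submodule, $f$ descends to $N/N_1$, and $z$ is injective on $N/N_1$. Put
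\[
M:=(N/N_1)[z^{-1}].
\]
This is a finitely generated $\Lambda$-module killed by $|\sA|$. The function $f$ extends to a $\Gamma$-invariant positive definite function $f:M\to[0,1]$, with $f(a)<1$ for $a\neq0$. By Bochner's theorem there are unimodular random variables $\chi_a$, for $a\in M$, with
\[
\chi_{a+b}=\chi_a\chi_b\qquad\text{and}\qquad\Ex\chi_a=f(a),
\]
and their joint law is $\Gamma$-invariant. If $\mu$ is $\dK$-mixing, then
\begin{equation}\label{mix}
\lim_{n\to\infty}f\Big(\sum_{k\in\dK}u^{nk}a_k\Big)=\prod_{k\in\dK}f(a_k)
\end{equation}
for all $a_k\in N$. Multiplying by a power of $z$, we get the same for all $a_k\in M$. Our goal is to prove that
\begin{equation}\label{goal}
f(a)=0\qquad\text{for all nonzero }a\in M.
\end{equation}
Indeed, $\mu$ is carried by one coset of the subgroup shift $\bS:=N_1^\perp$, and (\ref{goal}) says that $\mu$ is invariant under translation by $\bS$. Then $\mu$ is the Haar measure of that coset. The coset is the support of $\mu$, so it is invariant under $\Phi$ and the shifts.

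For a prime $p$, let $\sA_p$, $N_p$ and $M_p$ be the $p$-primary parts of $\sA$, $N$ and $M$, and let $\sA[p]:=\{a\in\sA\,;\ pa=0\}$. On $\sA[p]^{\Z^d}$, the map $\Phi$ is given by a square matrix $\Phi_p$ over $\F_p[u^{\pm1}]$. Write its characteristic polynomial as $z^e\overline P_p$, where $z\nmid\overline P_p$ in $\F_p[u^{\pm1}][z]$. Let $P_p\in\Z[u^{\pm1}][z]$ be a monic lift of $\overline P_p$ with the same support. Call $\overline P_p$ \emph{thick} if each of its irreducible factors in $\F_p[\Gamma]$ has a Newton polytope of dimension at least two.

\begin{lemma}\label{charpoly}
{\bf(a)} $\Phi$ has no soliton if and only if every $\overline P_p$ is thick.

{\bf(b)} If $p^s\sA_p=0$ and $q$ is a power of $p$, then $(P_p^{[q]})^sM_p=0$.
\end{lemma}
\begin{proof}
(a) A one-variable polynomial $Q(y)$ over $\F_p$ with $Q(0)\neq0$ divides some $y^k-1$. So an irreducible element of $\F_p[\Gamma]$ has a one-dimensional Newton polytope exactly when it divides $X^g-1$ for some $g\neq0$. Since $\overline P_p$ is monic in $z$, it has no nonunit factor in $\F_p[u^{\pm1}]$. Hence $\overline P_p$ fails to be thick exactly when it shares a factor with some $z^t-u^v$, where $t\geq1$. This means that $\det(\Phi_p^t-u^v)=0$, or equivalently that $\Phi_p^t-u^v$ kills a nonzero vector of Laurent polynomials. Such a vector is a soliton with values in $\sA[p]$. Finally, every soliton has an integer multiple which is a soliton of prime order.

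(b) By the Cayley--Hamilton theorem and (\ref{frob}), the endomorphism $\Phi^eP_p^{[q]}(\sigma,\Phi)$ kills $\sA[p]^{\Z^d}$. So it maps configurations killed by $p^j$ to configurations killed by $p^{j-1}$, and its $s$th power kills $\sA_p^{\Z^d}$. Now dualize, and recall that $z$ is invertible on $M$.
\end{proof}

\head{Space-time diagrams with i.i.d.\ rows.}
Fix a prime $p$ for which $\overline P_p$ is thick, and fix $s\geq1$. Let $P:=P_p^s$, and let
\[
\Omega:=\Big\{x\in(\Z/p^s)^\Gamma\,;\ \sum_kP_k\,x_{g+k}=0\ \text{ for all }g\in\Gamma\Big\}.
\]
The coefficients of $P$ at the vertices of its Newton polytope are units modulo $p^s$. We call $\Z^d\times\{t\}$ \emph{row $t$}. The lowest row meeting $\supp P$ is row $0$; let row $n$ be the highest.

\begin{prop}\label{rows}
Let $\nu$ be a $\Gamma$-invariant measure on $\Omega$ under which the coordinates $x_v$, for $v\in\Z^d$, are independent. If $x_0$ is not a.s.\ constant, then $\int\exp(2\pi ix_0/p^s)\,d\nu=0$.
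\end{prop}

For a subgroup $\Delta\subset\Gamma$ of rank $d$ and a $\Delta$-invariant sigma-algebra $\sY$, let $h_\Delta(\,\cdot\mid\sY)$ denote conditional entropy for the $\Delta$-action. We omit the subscript when $\Delta=\Z^d$. We use two standard facts, neither of which needs ergodicity. The first is the Abramov--Rokhlin formula \cite{WZ}: for $\Delta$-invariant sigma-algebras,
\begin{equation}\label{AR}
h_\Delta(\sX\vee\sX'\mid\sY)=h_\Delta(\sX\mid\sY)+h_\Delta(\sX'\mid\sX\vee\sY).
\end{equation}
For the second, let $\prec$ be a $\Z^d$-invariant total order on the strip $\dS_T:=\Z^d\times\{-T,\ldots,T\}$. Then
\begin{equation}\label{past}
h(x_{\dS_T}\mid\sY)=\sum_{t=-T}^TH\big(x_{(0,t)}\ \big|\ \{x_g\,;\ g\in\dS_T,\ g\prec(0,t)\}\vee\sY\big).
\end{equation}
(Expand the entropy of a large box by the chain rule, in the order $\prec$. Each term is at least the corresponding term of (\ref{past}), and is close to it for sites far from the sides of the box.)

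The next lemma replaces ergodicity in space-time directions. Claim \ref{proportional} in its proof is an analogue of the proportionality of entropies in the work of Rudolph \cite{Rud} and of Einsiedler and Lindenstrauss \cite{EL}. We derive it from submodularity, by a minimal-counterexample argument in the spirit of Hamidoune's atoms \cite{Ham}.

\begin{lemma}\label{zero}
Let $\nu$ be any $\Gamma$-invariant measure on $\Omega$, let $0\neq\gamma\in\Gamma$, and let $\sY$ be the sigma-algebra of $\gamma$-invariant sets. Then $h(\alpha\mid\sY)=h(\alpha)$ for every finite partition $\alpha$.
\end{lemma}
\begin{proof}
The character group of $\Omega$ is $W:=\Lambda/(p^s,P)$. Since $P$ is nonzero modulo $p$, we have $p^jW/p^{j+1}W\cong\F_p[\Gamma]/(\overline P_p^{\,s})$ for $0\leq j<s$. So there is a chain of submodules $0=W_0\subset\cdots\subset W_J=W$ with
\[
W_i/W_{i-1}\cong B_i:=\F_p[\Gamma]/(Q_i),
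\]
where each $Q_i$ is an irreducible factor of $\overline P_p$. Let $\sW_i$ be the sigma-algebra generated by $W_i$. Thus $\sW_J$ is the Borel sigma-algebra.

Fix $i$ and a $\Gamma$-invariant sigma-algebra $\sZ$. For a finite-dimensional $\F_p$-subspace $V\subset B_i$, lift the elements of $V$ to $W_i$, and let $\Hs(V)$ be the joint entropy of these characters given $\sW_{i-1}\vee\sZ$. This does not depend on the lifts. The function $\Hs$ is $\Gamma$-invariant and satisfies
\begin{gather}
0\leq\Hs(V')-\Hs(V)\leq(\dim V'-\dim V)\log p\qquad\text{if }V\subseteq V',\label{lip}\\
\Hs(V+V')+\Hs(V\cap V')\leq\Hs(V)+\Hs(V').\label{submod}
\end{gather}
Put $\kappa_i(\sZ):=\inf_{V\neq0}\Hs(V)/\dim V$.

Call a subgroup $\Delta\subset\Gamma$ of rank $d$ \emph{transversal} if no $Q_i$ has its Newton polytope inside a translate of the real span of $\Delta$. In that case no nonzero multiple of $Q_i$ lies in $\F_p[\Delta]$, so $\F_p[\Delta]$ embeds in $B_i$. Both are finitely generated domains of transcendence degree $d$, so $B_i$ has finite rank $r_i(\Delta)\geq1$ over $\F_p[\Delta]$.

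\begin{claim}\label{proportional}
If $\Delta$ is transversal, then $h_\Delta(\sW_i\mid\sW_{i-1}\vee\sZ)=r_i(\Delta)\,\kappa_i(\sZ)$.
\end{claim}

Let $F$ run through growing cubes in $\Delta$, and put $V_F:=\sum_{g\in F}X^gV$. The entropy in the claim equals $\sup_V\lim_F\Hs(V_F)/|F|$. Also, $\dim V_F/|F|$ tends to the rank of the $\F_p[\Delta]$-module generated by $V$. To see this, take a maximal $\F_p[\Delta]$-independent subset of $V$; some nonzero element of $\F_p[\Delta]$ multiplies $V$ into the free module which that subset spans. Call $V$ \emph{full} if this rank is $r_i(\Delta)$. Any full $V$ gives the inequality `$\geq$'.

For `$\leq$', let $\kappa>\kappa_i(\sZ)$ and put $\omega(V):=\Hs(V)-\kappa\dim V$. Choose $U$ of least dimension with $\omega(U)<0$. Then $\omega(V\cap U)\geq\omega(U)$ for every $V$, so (\ref{submod}) gives $\omega(V+U)\leq\omega(V)$. The same holds for every $\Gamma$-translate of $U$. By induction, $\omega\leq0$ on every finite sum of $\Gamma$-translates of $U$. These translates span a nonzero ideal of the domain $B_i$, so some finite sum $U'$ of them is full. For any $V$ we now have $\dim(V+U')_F-\dim U'_F=o(|F|)$, and (\ref{lip}) gives
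\[
\Hs(V_F)\leq\Hs(U'_F)+o(|F|)\leq\kappa\dim U'_F+o(|F|)=\kappa\,r_i(\Delta)|F|+o(|F|).
\]
Letting $\kappa$ decrease to $\kappa_i(\sZ)$ proves Claim \ref{proportional}.

\medskip

By the claim and (\ref{AR}), for every transversal $\Delta$,
\begin{equation}\label{total}
h_\Delta(\sW_J\mid\sZ)=\sum_ir_i(\Delta)\,\kappa_i(\sZ)<\infty .
\end{equation}
By thickness, each $\supp Q_i$ contains two points whose difference $g_i$ is not parallel to $\gamma$. Choose a nonzero homomorphism $\Gamma\to\Z$ which kills $\gamma$ and kills no $g_i$. Its kernel $\Delta$ is transversal. The sigma-algebra $\sY$ is $\Gamma$-invariant, and $\gamma\in\Delta$ acts trivially on it, so $h_\Delta(\sY)=0$. Hence $h_\Delta(\sW_J\mid\sY)=h_\Delta(\sW_J)$. Conditioning on $\sY$ cannot increase any $\kappa_i$, so by (\ref{total}) it changes none of them.

The subgroup $\Z^d$ is also transversal, because $\overline P_p$ is monic in $z$. So (\ref{total}) gives $h(\sW_J\mid\sY)=h(\sW_J)<\infty$, and then (\ref{AR}) gives $h(\sY)=0$. Finally, $h(\alpha\mid\sY)\leq h(\alpha)\leq h(\sY)+h(\alpha\mid\sY)$.
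\end{proof}

Fix an injective homomorphism $w:\Z^d\to\R$. For $\theta\in\R$, put $w_\theta(v,t):=w(v)+\theta t$, and let $\sF_\theta$ be the sigma-algebra generated by $\{x_g\,;\ w_\theta(g)<0\}$.

\begin{lemma}\label{slope}
Under the hypotheses of Proposition \ref{rows}, $H(x_0\mid\sF_\theta)>0$ for some $\theta\in\R$.
\end{lemma}
\begin{proof}
We have $n\geq1$, since otherwise $P=1$ and $\Omega=\{0\}$. Choose $C>0$ larger than $|w(v)-w(v')|$ for all $(v,j),(v',j')\in\supp P$. For large $T$, order the strip $\dS_T$ by the value of the convex function
\[
\lambda_T(v,t):=w(v)+Ct^2/T,
\]
breaking ties by $t$. This is a $\Z^d$-invariant total order.

For $-T\leq\tau\leq T-n$, consider the largest site of $(0,\tau)+\supp P$, and let $\tau+j(\tau)$ be its row. This site is a vertex of the translated Newton polytope. Otherwise it would be a nontrivial convex combination of vertices which all maximize $\lambda_T$. These would lie in a single row, by strict convexity in $t$, and would then coincide, by injectivity of $w$. Vertex coefficients are units, so the relation $P$ expresses each coordinate in row $\tau+j(\tau)$ in terms of earlier coordinates of the strip. Such a row contributes zero to (\ref{past}).

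If $(v,j),(v',j')\in\supp P$ and $j>j'$, then
\[
\lambda_T(v,\tau+j)-\lambda_T(v',\tau+j')=w(v)-w(v')+C(j-j')(2\tau+j+j')/T.
\]
This increases strictly with $\tau$. It is negative for $\tau\leq-T/2-n$ and positive for $\tau\geq T/2$. So $j(\tau)$ is nondecreasing, and it equals $0$ on the first range and $n$ on the second. Hence $\tau\mapsto\tau+j(\tau)$ is injective. It misses exactly $n$ rows of the strip, and each missed row $t$ satisfies $|t|\leq T/2+n$.

Row $0$ is i.i.d., so $h(x_{\dS_T})\geq H(x_0)>0$. Therefore some missed row $t_T$ contributes at least $H(x_0)/n$ to (\ref{past}), with $\sY$ trivial. Pass to a subsequence along which $2Ct_T/T$ converges to some $\theta$. For each fixed $g\in\Gamma$, the site $(0,t_T)+g$ eventually lies in $\dS_T$, and
\[
\lambda_T\big((0,t_T)+g\big)-\lambda_T(0,t_T)\longrightarrow w_\theta(g).
\]
So if $\dK\subset\{w_\theta<0\}$ is finite, then eventually all of $(0,t_T)+\dK$ precedes $(0,t_T)$. By stationarity, $H(x_0\mid x_\dK)\geq H(x_0)/n$. Taking the infimum over $\dK$ gives $H(x_0\mid\sF_\theta)\geq H(x_0)/n$.
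\end{proof}

We now turn this entropy into translation invariance of conditional measures, following the pattern of \cite{Rud,HMM,E05}.

\begin{proof}[Proof of Proposition \ref{rows}]
Take $\theta$ from Lemma \ref{slope}, and put $\sF:=\sF_\theta$ and $L:=\ker w_\theta\subset\Gamma$. Since $L\cap\Z^d=0$, the group $L$ is cyclic. If $w_\theta$ had a unique maximum on the Newton polytope of $P$, then $x_0$ would be $\sF$-measurable. So $L\cong\Z$, and the maximum is attained on an edge parallel to $L$. Let
\[
K:=\{x_L\,;\ x\in\Omega,\text{ and $x_g=0$ whenever }w_\theta(g)<0\}.
\]
The elements of this group satisfy the linear recurrence given by that edge, whose two end coefficients are units. So $K$ is finite. Translation by $L$ permutes $K$, so some nonzero $\gamma\in L$ fixes $K$ pointwise. Let $\sY$ be the sigma-algebra of $\gamma$-invariant sets, modulo null sets.

\begin{claim}\label{indep}
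{\rm(i)} $x_0$ is independent of $\sY$. {\rm(ii)} Given $\sF$, the line $x_L$ is conditionally independent of $\sY$.
\end{claim}

For (i), Lemma \ref{zero} gives $H(x_0\mid\sY)\geq h(x_0\mid\sY)=h(x_0)=H(x_0)$. For (ii), order $\dS_T$ by $w_\theta$, breaking ties by $t$. By Lemma \ref{zero}, the sum in (\ref{past}) is the same with or without $\sY$, and hence so is each term. Thus every coordinate in $\dS_T$ is conditionally independent of $\sY$ given its predecessors. The finitely many sites of $L\cap\dS_T$ are consecutive, and the sites before them form $\dS_T\cap\{w_\theta<0\}$. By the chain rule, $x_{L\cap\dS_T}$ is conditionally independent of $\sY$ given $x_{\dS_T\cap\{w_\theta<0\}}$. Fix a finite subset of $L$ and let $T\to\infty$. Martingale convergence gives (ii), and proves Claim \ref{indep}.

\medskip

Let $\rho_x$ be the conditional law of $x_L$ given $\sF$. It is carried by the finite coset $x_L+K$. For $\delta\in K$, define
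\[
G_\delta(x):=\rho_x\{x_L+\delta\}.
\]
Translation by $\gamma$ preserves $\nu$, $\sF$, $L$ and $\delta$, so $G_\delta$ is $\sY$-measurable. It is also measurable with respect to $\sF$ and $x_L$. By Claim \ref{indep}(ii), it is conditionally independent of itself given $\sF$, so it is $\sF$-measurable. Hence, for almost every $x$,
\[
\rho_x\{y+\delta\}=G_\delta(x)\qquad\text{for all $y\in\supp\rho_x$ and $\delta\in K$.}
\]
The case $\delta=0$ shows that $\rho_x$ is uniform on its support. If $G_\delta(x)>0$, then this support is stable under adding $\delta$, so $\rho_x$ is invariant under adding $\delta$.

Let $B$ be the event that $G_\delta>0$ for some $\delta\in K$ with $\delta_0\neq0$. It belongs to both $\sF$ and $\sY$. Off $B$, the coordinate $x_0$ is determined by $\sF$, so $\nu[B]>0$ by the choice of $\theta$. On $B$, the conditional law of $x_0$ is invariant under a nonzero translation of $\Z/p^s$, so the conditional mean of $\exp(2\pi ix_0/p^s)$ vanishes. By Claim \ref{indep}(i),
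\[
0=\int_B\exp(2\pi ix_0/p^s)\,d\nu=\nu[B]\int\exp(2\pi ix_0/p^s)\,d\nu .\qedhere
\]
\end{proof}

\head{Characters of prime-power order.}
We return to $\mu$, and prove (\ref{goal}) on each $M_p$.

\begin{lemma}\label{primaryA}
Under the hypotheses of Theorem \ref{main}{\rm(a)}, $f(a)=0$ for every nonzero $a\in M_p$.
\end{lemma}
\begin{proof}
Choose $s$ with $p^s\sA_p=0$. By Lemma \ref{charpoly}(a), $\overline P_p$ is thick. For $q=p^k$, define a random field $x^{(q)}\in(\Z/p^s)^\Gamma$ by
\[
\exp\big(2\pi i\,x^{(q)}_g/p^s\big)=\chi_{X^{qg}a},\qquad g\in\Gamma.
\]
Its law is $\Gamma$-invariant, and is carried by $\Omega$ by Lemma \ref{charpoly}(b). Let $\nu$ be a weak limit point of these laws as $k\to\infty$. For finite $\dK\subset\Z^d$ and integers $c_v$, equation (\ref{mix}) gives
\[
\int\exp\Big(2\pi i\sum_{v\in\dK}c_vx_v/p^s\Big)d\nu=\prod_{v\in\dK}f(c_va).
\]
So row $0$ is i.i.d.\ under $\nu$, and $\int\exp(2\pi ix_0/p^s)\,d\nu=f(a)$. Since $0\leq f(a)<1$, the coordinate $x_0$ is not a.s.\ constant. Proposition \ref{rows} gives $f(a)=0$.
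\end{proof}

For commuting coefficients, we refine the extremal argument of \cite{P07}.

\begin{lemma}\label{primaryC}
Under the hypotheses of Theorem \ref{main}{\rm(c)}, $f(a)=0$ for every nonzero $a\in M_p$, and $N_1$ is an $\sR_\Phi$-submodule of $N$.
\end{lemma}
\begin{proof}
We work in the $\sR_p$-module $N_p$, and write $s:=s_p$. The sequence of tuples $(\varphi_h^{p^k})_{h\in\dH}$ in $\sR_p$ is eventually periodic. Let $(\psi_h)_{h\in\dH}$ be a tuple which occurs infinitely often, and define $c_v\in\sR_p$ by
\[
\Big(\sum_{h\in\dH}\psi_hu^h\Big)^{p^{s-1}}=\sum_vc_vu^v .
\]
The indices $v$ which occur lie in a translate of $\dH^*$. In a commutative ring, elements congruent modulo $p$ have $p^{s-1}$th powers congruent modulo $p^s$. So, for infinitely many $k$, the element $z^{p^{k+s-1}}$ acts on $N_p$ as $\sum_vc_vu^{p^kv}$. Invariance and (\ref{mix}) yield
\begin{equation}\label{product}
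f(a)=\prod_vf(c_va)\qquad\text{for all }a\in N_p .
\end{equation}
In particular, $N_1\cap N_p$ is a module over the subring $\sC$ generated by the $c_v$.

We check that $\sC=\sR_{\Phi,p}$. The $\psi_h$ generate $\sR_{\Phi,p}$, and by periodicity each $\psi_h$ is a power of $\psi_h^{p^{s-1}}$. The latter is congruent to $c_{p^{s-1}h}$ modulo $p\sR_{\Phi,p}$. So $\sR_{\Phi,p}=\sC+p\sR_{\Phi,p}$, and iterating gives $\sR_{\Phi,p}=\sC$. Since $N_1$ is the sum of its primary parts, it is an $\sR_\Phi$-module.

Now suppose $0<f(a)<1$ for some $a\in N_p$. Among the elements $b$ of the finite set $\sC a$ with $f(b)<1$, choose one with $f(b)$ maximal. By (\ref{product}) and maximality, each $f(c_vb)$ equals $1$ or $f(b)$, and the second case occurs for exactly one index $v_0$. So the ideal $I:=\{c\in\sC\,;\ cb\in N_1\}$ contains every $c_v$ with $v\neq v_0$. Then (\ref{product}) gives $f(c_{v_0}^jb)=f(b)<1$ for all $j\geq0$, so $I$ contains no power of $c_{v_0}$. Hence some prime ideal of $\sC$ contains $I$ but not $c_{v_0}$. By lying over, some maximal ideal $\gm$ of $\sR_p$ omits exactly one $c_v$. But
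\[
\sum_vc_vu^v\equiv\sum_h\psi_h^{p^{s-1}}u^{p^{s-1}h}\pmod\gm,
\]
so $\gm$ omits exactly one $\varphi_h$. This contradicts (\ref{star}). Thus $f$ takes only the values $0$ and $1$ on $N_p$, and hence on $M_p$.
\end{proof}

\head{Extension to characters of composite order.}
It remains to show that different primes are independent. Einsiedler and Ward \cite{EWa} prove disjointness of zero-dimensional algebraic actions by comparing their entropy geometry. We instead sample along cubes dilated by a power of $p$, where the $p$-primary part has few patterns while the other parts are i.i.d. This is a sequence-entropy argument; a related one separates Ledrappier's action from its inverse in \cite{ER}.

For an associated prime $\gp$ of the $\Lambda$-module $M$, let $k_\gp$ be the fraction field of $\Lambda/\gp$.

\begin{prop}\label{primes}
Suppose that
\begin{enumerate}
\item[\bf(i)] $f$ vanishes on all nonzero elements of $M$ of prime-power order;
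\item[\bf(ii)] for every associated prime $\gp$ of $M$, the rank of the image of $\Gamma$ in $k_\gp^\times$ exceeds the transcendence degree of $k_\gp$ over its prime field.
\end{enumerate}
Then {\rm(\ref{goal})} holds.
\end{prop}

\begin{lemma}\label{powers}
Let $p\neq\ell$ be primes, and let $B$ be a finitely generated domain of characteristic $\ell$. Let $\beta_1,\ldots,\beta_r$ be units of $B$ such that no $\beta_i/\beta_{i'}$, with $i\neq i'$, is a root of unity. Then every infinite arithmetic progression in $\N$ has an infinite subprogression of integers $j$ for which $\beta_1^{p^j},\ldots,\beta_r^{p^j}$ are linearly independent over $\F_\ell$.
\end{lemma}
\begin{proof}
There are only finitely many nonzero $c\in\F_\ell^r$. So it suffices to fix one, put $A(n):=\sum_ic_i\beta_i^n$, and find a subprogression on which $A(p^j)\neq0$.

Let $\gn$ be a maximal ideal of $B$. The field $B/\gn$ is finite, and $n_0:=|B/\gn|-1$ is prime to $\ell$. For each $k$, the residue of $A(n)$ modulo $\gn^k$ depends only on $n$ modulo $n_0\ell^k$. Also $\bigcap_k\gn^k=0$, by Krull's intersection theorem. Choose $j$ in the given progression, and a positive multiple $e$ of its difference, such that $p^{j+e}\equiv p^j\pmod{n_0}$ and $p^e\equiv1\pmod{\ell^2}$.

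Suppose $A(p^{j+et})\neq0$ for some $t\geq0$. Then it is nonzero modulo some $\gn^k$. The residue of $p^{j+et}$ modulo $n_0\ell^k$ is periodic in $t$, so we obtain the required subprogression.

Suppose instead that $A(p^{j+et})=0$ for all $t\geq0$. Let $\ell^b$ be the exact power of $\ell$ dividing $p^e-1$. Since $b\geq2$, the powers of $p^e$ are dense in the $\ell$-adic group $1+\ell^b\Z_\ell$. So each integer $n=p^j(1+n_0\ell^bm)$, with $m\geq0$, is congruent to some $p^{j+et}$ modulo $n_0\ell^k$, for every $k$. Hence $A(n)=0$ for all these $n$. The elements $\beta_i^{p^jn_0\ell^b}$ are distinct, so a Vandermonde determinant gives $c=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{primes}]
Suppose (\ref{goal}) fails. Since $\Lambda$ is Noetherian, we can choose $c\neq0$ with $f(c)>0$ whose annihilator is maximal among such elements. If $r\in\Lambda$ is a zero-divisor on $\Lambda c$, then $\Ann(rc)$ strictly contains $\Ann(c)$. Therefore
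\begin{equation}\label{maximal}
rc=0\quad\text{or}\quad f(rc)=0,\qquad\text{for every zero-divisor $r$ on $\Lambda c$.}
\end{equation}
Let $\Gamma_0:=\{g\in\Gamma\,;\ X^{kg}c=c\text{ for some }k\geq1\}$. The quotient $\Gamma/\Gamma_0$ is torsion-free, so we can write $\Gamma=\Gamma_0\oplus\Gamma'$.

If $0\neq g\in\Gamma'$, then $X^g-1$ is not a zero-divisor on $\Lambda c$. Otherwise (\ref{maximal}) would give $f((X^{kg}-1)c)=0$ for all $k\neq0$. The variables $\chi_{X^{kg}c}$ would then be orthonormal with common mean $f(c)>0$, contradicting Bessel's inequality. So $\Gamma'$ embeds in $k_\gp^\times$ for every associated prime $\gp$ of $\Lambda c$, while $\Gamma_0$ has finite image there. By (ii), the rank of $\Gamma'$ exceeds the transcendence degree of each such $k_\gp$. In particular $\Gamma'\neq0$.

By (i), we can write $c=a+b$, where $a\neq0$ has order $p^s$ for a prime $p$, and $b\neq0$ has order prime to $p$. Both lie in $\Lambda c$. Moreover $b=kc$ for an integer $k$ with $ka=0$, so (\ref{maximal}) shows that $f$ vanishes on $\Lambda b\setminus\{0\}$. Given a cube $F\subset\Gamma'$ and a power $q$ of $p$, put
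\[
\xi_g:=\chi_{X^{qg}a}\qquad\text{and}\qquad\zeta_g:=\chi_{X^{qg}b},\qquad g\in F.
\]

\begin{claim}\label{few}
The vector $(\xi_g)_{g\in F}$ takes at most $\exp(o(|F|))$ values, uniformly in $q$.
\end{claim}

For each associated prime $\gp$ of $\Lambda a$, a basis of $\Gamma'$ is algebraically dependent in $k_\gp$. So $\gp$ contains an element of $\Z[\Gamma']$ which is nonzero modulo $p$. A power of the product of these elements is some $Q\in\Z[\Gamma']$, nonzero modulo $p$, with $Qa=0$. By (\ref{frob}), $(Q^{[q]})^sa=0$. So the exponents of the $\xi_g$, in $\Z/p^s$, satisfy the linear relation $Q'Q^s$ for every $Q'\in(\Z/p^s)[\Gamma']$ supported in
\[
F^-:=\{g\,;\ g+\supp(Q^s)\subseteq F\}.
\]
Multiplication by $Q^s$ is injective on $(\Z/p^s)[\Gamma']$, so these relations form a group of order $p^{s|F^-|}$. They have $p^{s(|F|-|F^-|)}$ common solutions in $(\Z/p^s)^F$. This proves Claim \ref{few}.

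\begin{claim}\label{free}
For each $F$, there is a $q$ for which the $\zeta_g$ are independent, with mean zero.
\end{claim}

The module $\Lambda b$ has finitely many associated primes $\gq$, each of residue characteristic different from $p$. Apply Lemma \ref{powers} to each $\Lambda/\gq$ in turn. This gives $q=p^j$ such that $\{X^{qg}\}_{g\in F}$ is linearly independent over the prime field in every $\Lambda/\gq$.

Suppose $\sum_{g\in F}n_gX^{qg}b=0$, with integers $n_g$ not all zero. Let $b_\ell$ be a nonzero primary component of $b$, and write $n_g=\ell^en'_g$, where $\ell$ does not divide all the $n'_g$. Then $\sum_gn'_gX^{qg}$ lies in no associated prime of $\Lambda b_\ell$, so it acts injectively on $\Lambda b_\ell$. Hence $\ell^eb_\ell=0$. This holds for each $\ell$, so $n_gb=0$ for all $g$. Since $f$ vanishes on $\Lambda b\setminus\{0\}$, it follows that
\[
\Ex\prod_{g\in F}\zeta_g^{n_g}=\prod_{g\in F}\Ex\,\zeta_g^{n_g}
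\]
for all integers $n_g$, and that $\Ex\zeta_g=0$. This proves Claim \ref{free}.

\medskip

Take $q$ from Claim \ref{free}, and let $\varepsilon>0$. For fixed unimodular numbers $y_g$, Hoeffding's inequality says that $\operatorname{Re}\sum_gy_g\zeta_g>\varepsilon|F|$ has probability at most $\exp(-\varepsilon^2|F|/2)$. A union bound over the values in Claim \ref{few} gives
\[
f(c)=\Ex\Big[\frac1{|F|}\operatorname{Re}\sum_{g\in F}\xi_g\zeta_g\Big]\leq\varepsilon+\exp\big(o(|F|)-\varepsilon^2|F|/2\big).
\]
Let $F$ grow, and then let $\varepsilon\to0$. We get $f(c)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(a)}]
Lemma \ref{primaryA} gives hypothesis (i) of Proposition \ref{primes}, so we need only check (ii). Let $\gp=\Ann(a)$ be an associated prime of $M$, and let $p$ be the prime number in $\gp$.

Suppose $Q=\sum_vQ_vu^v\in\gp\cap\Z[u^{\pm1}]$. By (\ref{frob}), $Q^{[q]}a=0$ for every power $q$ of $p$. Then (\ref{mix}) gives $\prod_vf(Q_va)=1$. So $Q_va=0$, and hence $p\mid Q_v$, for every $v$. Thus $\F_p[u^{\pm1}]$ embeds in $k_\gp$, which therefore has transcendence degree at least $d$.

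By Lemma \ref{charpoly}(b), the image of $\gp$ in $\F_p[\Gamma]$ contains an irreducible factor of $\overline P_p$. It is generated by this factor, since a larger prime would give transcendence degree less than $d$. So the transcendence degree equals $d$. By thickness, the factor divides no $X^g-1$ with $g\neq0$. Hence $\Gamma$, which has rank $d+1$, embeds in $k_\gp^\times$. This proves (ii), and (\ref{goal}) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(c)}]
Lemma \ref{primaryC} gives hypothesis (i) of Proposition \ref{primes}, and shows that $\bS=N_1^\perp$ is an $\sR_\Phi$-submodule. Again we check (ii), for $\gp=\Ann(a)$ with $p\in\gp$.

Map $\Z[u^{\pm1},z]$ to $\sR[u^{\pm1}]$ by $z\mapsto\sum_h\varphi_hu^h$. The kernel annihilates $M$, so it lies in $\gp$. The ring $\sR[u^{\pm1}]$ is integral over the image. So the natural map from this image to $k_\gp$ extends to a homomorphism $\pi$ from $\sR[u^{\pm1}]$ to an algebraic closure of $k_\gp$. In that field,
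\begin{equation}\label{relation}
z=\sum_{h\in\dH}\pi(\varphi_h)\,u^h,\qquad\text{with }\pi(\varphi_h)\in\overline\F_p .
\end{equation}
Here $z\neq0$, and $\sR\cap\ker\pi$ is a maximal ideal. By (\ref{star}), at least two of the $\pi(\varphi_h)$ are nonzero.

For distinct $h,h'\in\dH$, the element $u^{h-h'}$ is not a root of unity in $k_\gp$. Otherwise $u^{nh}a-u^{nh'}a=0$ for infinitely many $n$. Since $\dH^*$ contains a translate of $\dH$, equation (\ref{mix}) would then give $f(a)^2=1$, although $a\neq0$.

Write the image of $\Gamma$ in $k_\gp^\times$ as the product of a finite group and a free abelian group with basis $y_1,\ldots,y_r$. The field $k_\gp$ is algebraic over $\F_p(y_1,\ldots,y_r)$. If (ii) failed, the $y_i$ would therefore be algebraically independent over $\overline\F_p$. Then (\ref{relation}) would equate a single monomial in the $y_i$ with a Laurent polynomial having at least two terms, which is impossible. So (ii) holds, and (\ref{goal}) follows.
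\end{proof}

{\footnotesize
\begin{thebibliography}{HMM03}

\bibitem[Ein04]{E04} M. Einsiedler. Invariant subsets and invariant measures for irreducible actions on zero-dimensional groups. \emph{Bull. London Math. Soc.} 36 (2004), 321--331.

\bibitem[Ein05]{E05} M. Einsiedler. Isomorphism and measure rigidity for algebraic actions on zero-dimensional groups. \emph{Monatsh. Math.} 144 (2005), 39--69.

\bibitem[EL22]{EL} M. Einsiedler and E. Lindenstrauss. Rigidity properties for commuting automorphisms on tori and solenoids. \emph{Ergodic Theory Dynam. Systems} 42 (2022). arXiv:2101.11120.

\bibitem[ER26]{ER} M. V. Engelgardt and V. V. Ryzhikov. Asymmetry of entropy invariants for generic mixing $\Z^n$-actions. arXiv:2606.05619.

\bibitem[EW05a]{EWa} M. Einsiedler and T. Ward. Entropy geometry and disjointness for zero-dimensional algebraic actions. \emph{J. Reine Angew. Math.} 584 (2005). arXiv:math/0211447.

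\bibitem[EW05b]{EWb} M. Einsiedler and T. Ward. Isomorphism rigidity in entropy rank two. \emph{Israel J. Math.} 147 (2005), 269--284.

\bibitem[Ham96]{Ham} Y. O. Hamidoune. An isoperimetric method in additive theory. \emph{J. Algebra} 179 (1996), 622--630.

\bibitem[HMM03]{HMM} B. Host, A. Maass and S. Mart\'inez. Uniform Bernoulli measure in dynamics of permutative cellular automata with algebraic local rules. \emph{Discrete Contin. Dyn. Syst.} 9 (2003), 1423--1446.

\bibitem[HST20]{HST} B. Hellouin de Menibus, V. Salo and G. Theyssier. Characterizing asymptotic randomization in abelian cellular automata. \emph{Ergodic Theory Dynam. Systems} 40 (2020). arXiv:1703.07289.

\bibitem[KT15]{KT} J. Kari and S. Taati. Statistical mechanics of surjective cellular automata. \emph{J. Stat. Phys.} 160 (2015), 1198--1243.

\bibitem[Ope26]{OAI} OpenAI. Rokhlin's multiple-mixing problem for one transformation. Preprint, September 2026, \texttt{github.com/openai/math}.

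\bibitem[Piv05]{P05} M. Pivato. Invariant measures for bipermutative cellular automata. \emph{Discrete Contin. Dyn. Syst.} 12 (2005). arXiv:math/0306211.

\bibitem[Piv07]{P07} M. Pivato. Module shifts and measure rigidity in linear cellular automata. arXiv:0707.1408.

\bibitem[Rud90]{Rud} D. J. Rudolph. $\times2$ and $\times3$ invariant measures and entropy. \emph{Ergodic Theory Dynam. Systems} 10 (1990), 395--406.

\bibitem[Sab07]{Sab} M. Sablik. Measure rigidity for algebraic bipermutative cellular automata. \emph{Ergodic Theory Dynam. Systems} 27 (2007). arXiv:math/0510564.

\bibitem[Sch95]{Sch} K. Schmidt. Invariant measures for certain expansive $\Z^2$-actions. \emph{Israel J. Math.} 90 (1995), 295--300.

\bibitem[Tal26]{Tal} M. Tal. On a constraint on invariant measures of certain cellular automata (bi-permutative and more). arXiv:2604.10124.

\bibitem[WZ92]{WZ} T. Ward and Q. Zhang. The Abramov--Rokhlin entropy addition formula for amenable group actions. \emph{Monatsh. Math.} 114 (1992), 317--329.

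\end{thebibliography}
}
\end{document}
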